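# Universal equivalence and embeddings of partially commutative Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify finitely generated partially commutative Lie algebras over an arbitrary integral domain up to universal equivalence and up to mutual embeddability. Both criteria are effective and are stated in terms of the defining graphs. The corresponding one-sided problems, inclusion of universal theories and embeddability, are shown to be undecidable.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $X$, and let $R$ be an integral domain. The *partially commutative Lie algebra* $L_R(G)$ is the Lie $R$-algebra generated by $X$ subject to the relations $[x,y]=0$, where $x$ and $y$ are adjacent. Two algebras are *universally equivalent* if they satisfy the same universal first-order sentences.

Bases of $L_R(G)$ were constructed by Duchamp and Krob [3] and by Poroshenko [9], and centralizers were described by Poroshenko [10]. He went on to study elementary equivalence [13] and universal equivalence. Criteria for universal equivalence were found for cycles and trees [11], for countable trees [12], and for graphs without triangles, squares and isolated vertices [14]. The survey [15] raises the problem of finding a criterion for the whole class and describes it as apparently very complicated. For related work on groups see [1, 2, 5]. For monoids, Kunc [6] proved that the existence of an embedding is undecidable.

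We solve the universal equivalence problem for all finite graphs and all $R$. Call a vertex $z$ *redundant* if its neighbours are exactly the common neighbours of a set of at least two other vertices that is connected in the complement of $G$. Delete redundant vertices one at a time for as long as possible. If $R$ is infinite, also keep only one of the vertices adjacent to all others, if there are any. We prove that **two partially commutative Lie algebras are universally equivalent if and only if the resulting graphs are isomorphic** (Theorem 5.4).

We also classify these algebras up to mutual embeddability (Theorem 6.2). In contrast, no algorithm decides whether one of them embeds in another, or whether the universal theory of one contains that of another (Theorem 7.4). Thus both preorders are undecidable, while both associated equivalence relations are decidable.

Section 2 contains notation and known results. Section 3 shows that deleting a redundant vertex preserves the universal theory. In Section 4 we construct a finite invariant, using the centralizer theorem of [10]. The two classifications are obtained in Sections 5 and 6, and Section 7 deals with undecidability.

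## 2. Preliminaries

Throughout, $G$ and $H$ are finite simple graphs with vertex sets $X$ and $Y$. As in [10], $S\leftrightarrow T$ means that every vertex of $S$ is adjacent to every vertex of $T$. This forces $S\cap T=\varnothing$. Put
$$S^\perp=\{x\mid x\leftrightarrow S\},\qquad \operatorname{cl}S=S^{\perp\perp}.$$
A similar closure operator is used for groups in [4]. The set $S$ is *closed* if $\operatorname{cl}S=S$. We have $(\operatorname{cl}S)^\perp=S^\perp$, and $S\leftrightarrow T$ implies $\operatorname{cl}S\leftrightarrow\operatorname{cl}T$.

A nonempty set is *coconnected* if it induces a connected subgraph of the complement of $G$. The maximal coconnected subsets of $S$ are its *cocomponents*. The set $S$ is *thick* if no cocomponent is a single vertex; in particular, $\varnothing$ is thick. Every vertex of $\operatorname{cl}S\setminus S$ is non-adjacent to some vertex of $S$. Hence closure preserves both coconnectedness and thickness. A vertex is *central* if it is adjacent to all other vertices.

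Let $k$ be the field of fractions of $R$, and write $L(G)=L_k(G)$. The $R$-module $L_R(G)$ is free [3, 9], so $L_R(G)\subseteq L(G)$. The algebra $L(G)$ is graded by multidegree, and "homogeneous" refers to this grading. The *support* $\operatorname{supp}g$ is the set of vertices occurring in the nonzero homogeneous components of $g$.

For $S\subseteq X$, let $kS$ be the span of $S$ and let $L(S)$ be the subalgebra generated by $S$. This subalgebra is the algebra of the induced subgraph, and it consists of the elements with support in $S$. It is the direct sum of the algebras of the cocomponents of $S$. So each $g$ is a sum of *blocks* $g_1,\dots,g_p$ whose supports are the cocomponents of $\operatorname{supp}g$.

**Theorem 2.1** (Poroshenko [10]). *The centralizer of $g$ in $L(G)$ is*
$$C(g)=kg_1\oplus\dots\oplus kg_p\oplus L\big((\operatorname{supp}g)^\perp\big).$$

In particular, if $c$ is a block of $g$ with support $D$, then
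$$C(g)\subseteq kc\oplus L(D^\perp).\tag{1}$$

The enveloping algebra $U(G)$ of $L(G)$ has a basis of *words*. By this we mean elements of the cancellative monoid generated by $X$ in which adjacent vertices commute. A word *ends in* $x$ if it can be written as $ux$. If $uw$ ends in $x$, then either $w$ ends in $x$, or $u$ ends in $x$ and $x$ is adjacent to all letters of $w$. We write $u\cdot g$ for the adjoint action of $U(G)$.

**Lemma 2.2.** *Let $S$ be coconnected with $|S|\ge2$, and let $g\in L(S)$ be nonzero and homogeneous. There is a nonempty word $u$ in $S$ of length at most $|S|$ such that $\operatorname{supp}(u\cdot g)=S$.*

*Proof.* If $\operatorname{supp}g\ne S$, some $x\in S\setminus\operatorname{supp}g$ is not in $(\operatorname{supp}g)^\perp$. Then $[x,g]\ne0$ by Theorem 2.1, and this element has larger support. Repeat until the support is $S$. If $\operatorname{supp}g=S$ from the start, any $u=x\in S$ will do, again by Theorem 2.1. ∎

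Let $\operatorname{Lie}(M)$ be the free Lie algebra on a vector space $M$. We use Lazard elimination (compare [3, 16]) in the following form. If $B_1,\dots,B_n$ are subalgebras of a Lie $k$-algebra $Q$, then
$$\langle Q,b_1,\dots,b_n\mid [b_i,B_i]=0\rangle=Q\ltimes\operatorname{Lie}\Big(\bigoplus_i U(Q)/U(Q)B_i\Big),\tag{2}$$
where $b_i$ is the class of $1$ in the $i$-th summand. Indeed, both sides have the same universal property.

In particular, $L(G)=L(G-v)\ltimes\operatorname{Lie}(M_v)$ for each vertex $v$. The module $M_v$ has a basis of elements $u\cdot v$, where $u$ runs over the words in $X\setminus\{v\}$ that do not end in a letter of $v^\perp$.

**Lemma 2.3.** *Let $P$ and $B$ be subalgebras of $Q$. The natural map $\langle P,b\mid[b,P\cap B]=0\rangle\to\langle Q,b\mid[b,B]=0\rangle$ is injective.*

*Proof.* By the Poincaré–Birkhoff–Witt (PBW) theorem, $U(P)/U(P)(P\cap B)$ embeds in $U(Q)/U(Q)B$. Apply (2). ∎

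A homomorphism $L(G)\to L(H)$ is *$N$-injective* if it is injective on the span of the homogeneous elements of total degree at most $N$.

We consider two first-order languages: that of Lie rings, and that of Lie $R$-algebras, which has a unary operation for each scalar. Recall that if every universal sentence true in a structure $\mathcal B$ is true in $\mathcal A$, then $\mathcal A$ embeds in an ultrapower of $\mathcal B$.

## 3. Redundant vertices

**Definition 3.1.** A vertex $z$ is *redundant* if $z^\perp=S^\perp$ for some coconnected $S\subseteq X\setminus\{z\}$ with $|S|\ge2$.

Such a vertex $z$ has no neighbour in $S$, since $S\cap S^\perp=\varnothing$.

**Lemma 3.2.** *Let $S$ be coconnected, $|S|\ge2$, $v\in S$, and put $U=U(G-v)$. There are arbitrarily long words $w$ in $S\setminus\{v\}$ for which $u\mapsto uw\cdot v$ induces an embedding of modules $U/UL(S^\perp)\to M_v$.*

*Proof.* List $S$ as $v,s_1,\dots,s_r$ so that each $s_i$ is non-adjacent to an earlier vertex, and put $w=s_r^n\cdots s_1^n$ with $n\ge1$. The map is well defined because $S^\perp$ centralizes $w\cdot v$.

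If $w$ ends in $s_i$, then $s_i$ is adjacent to $s_1,\dots,s_{i-1}$, and hence not to $v$. So $w$ does not end in a letter of $v^\perp$. Therefore, if $uw$ ends in $x\in v^\perp$, then $u$ ends in $x$ and $x\in S^\perp$. By cancellativity, the words that do not end in a letter of $S^\perp$ go to distinct basis elements of $M_v$. ∎

**Theorem 3.3.** *If $z$ is redundant, then $L_R(G)$ and $L_R(G-z)$ are universally equivalent as $R$-algebras.*

*Proof.* The second algebra is a subalgebra of the first. So it suffices to find, for each $N$, an $N$-injective homomorphism $L(G)\to L(G-z)$ with integer coefficients. For large $N$, such a homomorphism preserves any given solution of a finite system of equations and inequations.

Take $S$ as in Definition 3.1 and $v\in S$. Take a word $w$ of length greater than $N$, given by Lemma 3.2 for the graph $G-z$. With $Q=L(G-v-z)$, formula (2) gives
$$L(G)=Q\ltimes\operatorname{Lie}(M\oplus M'),\qquad L(G-z)=Q\ltimes\operatorname{Lie}(M),$$
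where $M=U(Q)/U(Q)L(v^\perp)$ and $M'=U(Q)/U(Q)L(S^\perp)$.

The retraction $z\mapsto w\cdot v$ is the identity on $M$. It maps $M'$ injectively into the part of $M$ of degree greater than $N$. So it is injective on the part $W$ of $M\oplus M'$ of degree at most $N$, and hence on $Q\oplus\operatorname{Lie}(W)$. The latter contains all elements of degree at most $N$. ∎

## 4. The skeleton of a graph

**Definition 4.1.** The *skeleton* $\Sigma(G)$ is the graph whose vertices are the closed coconnected subsets of $X$, with $S$ and $T$ adjacent when $S\leftrightarrow T$. Isomorphisms of skeletons are required to match singletons with singletons. A vertex $v$ of $G$ is *rigid* if $\{v\}$ is closed.

Thus the vertices of $\Sigma(G)$ are the rigid vertices of $G$, viewed as singletons, and the closed thick coconnected sets.

Let $A$ be a subalgebra of $L(H)$. Let $T_1,\dots,T_p$ be the cocomponents of the union of the supports of its elements, so that $A\subseteq\bigoplus L(T_i)$. Let $t(A)$ be the closure of the union of those $T_i$ for which the projection of $A$ to $L(T_i)$ has dimension at least $2$. The set $t(A)$ is closed and thick.

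**Lemma 4.2.**

1. *$A\subseteq L(t(A))\oplus L(t(A)^\perp)$ and $[A,A]\subseteq L(t(A))$.*
2. *The centralizer of $A$ lies in $L(t(A)^\perp)$.*
3. *If $A\subseteq A'$, then $t(A)\subseteq t(A')$. If $[A,A']=0$, then $t(A)\leftrightarrow t(A')$.*

*Proof.* The sets $T_i$ omitted from the union lie in $t(A)^\perp$, and the projections to them are abelian. This gives (1).

Let $c$ be a block, with support $D$, of an element centralizing $A$. By inclusion (1), $A\subseteq kc\oplus L(D^\perp)$. Each $T_i$ therefore lies in $D$ or in $D^\perp$. In the first case, the projection of $A$ to $L(T_i)$ has dimension at most $1$. So $t(A)\leftrightarrow D$, which proves (2).

If $A\subseteq A'$, each $T_i$ lies in a cocomponent $T'$ for $A'$, and the projection to $L(T_i)$ factors through the projection to $L(T')$. This gives the first part of (3). The second part follows from (2). ∎

Let $\mathcal T(G)$ be the finite set of closed thick subsets of $X$, ordered by inclusion. For the rest of this section, fix $N\ge\max(|X|,|Y|)+4$ and assume that there are $N$-injective homomorphisms
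$$\varphi:L(G)\to L(H),\qquad \psi:L(H)\to L(G).$$
Define $f:\mathcal T(G)\to\mathcal T(H)$ by $f(S)=t(\varphi(L(S)))$.

**Lemma 4.3.** *For $\ell\in kX$ and $S\in\mathcal T(G)$,*
$$\varphi(\ell)\in L(f(S)^\perp)\iff \ell\in kS^\perp.\tag{3}$$
*The map $f$ is an isomorphism of ordered sets. Both $f$ and $f^{-1}$ preserve the relation $\leftrightarrow$ and coconnectedness.*

*Proof.* The implication from right to left in (3) is Lemma 4.2(2). Conversely, suppose $\varphi(\ell)\in L(f(S)^\perp)$, and let $x\in S$. Choose $y\in S\setminus\{x\}$ non-adjacent to $x$. Then $\varphi([x,y])\in L(f(S))$, so $\varphi$ kills $[\ell,[x,y]]$. This element is therefore zero, and Theorem 2.1 gives $\ell\in k\{x,y\}^\perp$. As $x$ was arbitrary, (3) follows.

By Lemma 4.2(3), $f$ preserves inclusion and $\leftrightarrow$. If $f(S)\subseteq f(S')$, then (3) gives $S'^\perp\subseteq S^\perp$, so $S\subseteq S'$. Hence $f$ is an order embedding. The same holds for the map defined by $\psi$. Since both sets are finite, $f$ is bijective. Counting pairs related by $\leftrightarrow$ shows that $f^{-1}$ also preserves this relation.

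Now let $S\in\mathcal T(G)$ be coconnected. Then $f(S)\neq\varnothing$. Suppose that $f(S)=T_1\cup T_2$ with $T_1,T_2$ nonempty and $T_1\leftrightarrow T_2$. The set $\operatorname{cl}T_1$ lies in $f(S)$ and misses $T_2$, so $T_1$ is closed. Likewise $T_2$ is closed, and both sets are thick. Hence $T_i=f(S_i)$, where the $S_i\subseteq S$ are nonempty and $S_1\leftrightarrow S_2$.

Let $a_i$ be the bracket of two distinct non-adjacent vertices of $S_i$. Then $\varphi(a_i)\in L(T_i)$. By Lemma 2.2, choose a word $u$ in $S$ of length at most $|S|$ with $\operatorname{supp}(u\cdot a_1)=S$. By Lemma 4.2(1), $\varphi(L(S))$ normalizes $L(T_1)$, so $\varphi(u\cdot a_1)\in L(T_1)$. Thus $\varphi$ kills $[u\cdot a_1,a_2]$. But this element has degree at most $N$ and is nonzero by Theorem 2.1, a contradiction.

So $f$ preserves coconnectedness. By symmetry and counting, $f^{-1}$ does too. ∎

**Lemma 4.4.** *The map $\varphi$ sends the span $V$ of the rigid vertices of $G$ bijectively onto the span $V'$ of the rigid vertices of $H$.*

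*Proof.* Let $v$ be rigid, and let $c$ be a block of $\varphi(v)$ with support $D$. Suppose that $|\operatorname{cl}D|\ge2$. Then $\operatorname{cl}D$ is thick, so $\operatorname{cl}D=f(S)$ for some nonempty $S\in\mathcal T(G)$.

Let $x\in v^\perp$. By (1), $\varphi(x)\in kc\oplus L(D^\perp)$. Also $\varphi(v)\in c+L(D^\perp)$. Hence for some $\lambda\in k$,
$$\varphi(x-\lambda v)\in L(D^\perp)=L(f(S)^\perp).$$
By (3), $x\in S^\perp$. Thus $v^\perp\subseteq S^\perp$, and so $S\subseteq\operatorname{cl}\{v\}=\{v\}$. This is impossible for a nonempty thick set.

Therefore every block of $\varphi(v)$ is a multiple of a rigid vertex, and $\varphi$ embeds $V$ in $V'$. By symmetry, $\dim V=\dim V'$. ∎

The last step uses conjugacy of maximal tori, as in Mainkar's proof [7] that a graph is determined by its two-step nilpotent Lie algebra.

**Theorem 4.5.** *There is an isomorphism $\Sigma(G)\to\Sigma(H)$ that agrees with $f$ on the sets that are not singletons.*

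*Proof.* Let $\alpha:V\to V'$ be the restriction of $\varphi$. Let $E\subseteq\Lambda^2V$ be spanned by the elements $x\wedge y$ with $x\leftrightarrow y$ rigid. This is the kernel of the bracket map $\Lambda^2V\to L(G)$. Define $E'\subseteq\Lambda^2V'$ in the same way. By $2$-injectivity and (3),
$$(\Lambda^2\alpha)(E)=E',\qquad \alpha(V\cap kS^\perp)=V'\cap kf(S)^\perp\quad(S\in\mathcal T(G)).\tag{4}$$

Extend scalars to the algebraic closure of $k$. Let $\mathcal G\subseteq GL(V')$ be the stabilizer of $E'$ and of all the subspaces $V'\cap kf(S)^\perp$. Let $\mathbb T$ and $\mathbb T'$ be the diagonal tori of $GL(V)$ and $GL(V')$ for the bases of rigid vertices.

All subspaces in (4) are coordinate subspaces, so $\mathcal G$ contains both $\mathbb T'$ and $\alpha\mathbb T\alpha^{-1}$. These are maximal tori of the algebraic group $\mathcal G$, and hence are conjugate in it. Thus, for some $\gamma\in\mathcal G$, the map $\gamma\alpha$ conjugates $\mathbb T$ to $\mathbb T'$.

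It follows that $\gamma\alpha$ sends each rigid vertex to a multiple of a rigid vertex. It still satisfies (4). So it induces a bijection $\beta$ of rigid vertices that preserves adjacency and non-adjacency, and such that $v\leftrightarrow S$ if and only if $\beta(v)\leftrightarrow f(S)$. By Lemma 4.3, $\beta$ and $f$ together form the required isomorphism. ∎

## 5. Universal equivalence

We first pass from universal theories to $N$-injective homomorphisms. A star denotes an ultrapower with respect to a fixed ultrafilter.

**Lemma 5.1.** *Suppose that $G$ has no central vertices, and let $\iota:L_R(G)\to L_R(H)^*$ be an embedding of Lie rings. For $x\in X$, represent $\iota(x)$ by a family $(x_j)$. Then for each $N$ and almost all $j$, the assignment $x\mapsto x_j$ defines an $N$-injective homomorphism $L(G)\to L(H)$.*

*Proof.* Let $k_0$ be the prime subfield of $k$, and let $K=k^*$ be the ultrapower of $k$. The assignment $x\mapsto\iota(x)$ defines a homomorphism of Lie $K$-algebras
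$$\Theta:K\otimes_{k_0}L_{k_0}(G)\to L(H)^*.$$
Clearing denominators shows that $\Theta$ is injective on $1\otimes L_{k_0}(G)$. We claim that $\Theta$ is injective.

Otherwise, take a nonzero element $\sum_{i=1}^n\lambda_i\otimes a_i$ of the kernel with $n$ minimal. The $\lambda_i$ are linearly independent over $k_0$. Some homogeneous component of $a_1$ is nonzero and lies in $L(S)$, where $S$ is a cocomponent of $X$. Here $|S|\ge2$. Applying the word given by Lemma 2.2, we may assume that all $a_i$ lie in $L(S)$ and that $\operatorname{supp}a_1=S$.

The element $\sum_{i\ge2}\lambda_i\otimes[a_1,a_i]$ lies in the kernel and is shorter, so it is zero. Hence $[a_1,a_i]=0$ for all $i$, and $a_i\in k_0a_1$ by Theorem 2.1. Our element thus equals $\lambda\otimes a_1$ with $\lambda\ne0$. This gives $\Theta(1\otimes a_1)=0$, a contradiction.

Now choose Lie monomials forming a basis of the part of $L_{k_0}(G)$ of degree at most $N$. Their images under $\Theta$ are linearly independent over $K$. By Łoś's theorem, for almost all $j$ the $x_j$ satisfy the defining relations, and these monomials in the $x_j$ are linearly independent over $k$. ∎

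**Lemma 5.2.** *A graph without redundant vertices is determined up to isomorphism by its skeleton.*

*Proof.* For $S\in\Sigma(G)$, let $\mu(S)$ be the number of vertices $v$ with $\operatorname{cl}\{v\}=S$. Two vertices are adjacent exactly when their closures are. So $G$ is obtained from $\Sigma(G)$ by replacing each $S$ with $\mu(S)$ pairwise non-adjacent copies. We show that the skeleton determines $\mu$.

For any $A\subseteq X$, the set $A^\perp$ is the union of the $T\in\Sigma(G)$ with $T\leftrightarrow A$. Hence, for $S,T\in\Sigma(G)$, we have $T\subseteq S$ exactly when every neighbour of $S$ in $\Sigma(G)$ is a neighbour of $T$. So inclusion can be read from the skeleton.

If $S$ is a singleton, then $\mu(S)=1$. Otherwise, let $\mathcal F$ be the family of vertices of $\Sigma(G)$ properly contained in $S$, and let $S'$ be their union. Then $S\setminus S'$ is the set of vertices with closure $S$.

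Suppose $\mathcal F$ is empty. Then $\mu(S)=|S|\ge2$. Among three vertices with the same closure, each is redundant. Hence $\mu(S)=2$.

Suppose $\mathcal F$ is nonempty, and take $x\in S'$. If $z\neq z'$ both had closure $S$, then the set $\{x,z'\}$ would make $z$ redundant. So $\mu(S)\le1$. We claim that
$$\mu(S)=0\iff S'\text{ is coconnected and }S'^\perp=S^\perp.$$
If $\mu(S)=0$, then $S'=S$. Conversely, the conditions on the right force $|S'|\ge2$, since no vertex of $S'$ has closure $S$. They would then make any vertex of $S\setminus S'$ redundant.

These conditions say that $\mathcal F$ is coconnected in $\Sigma(G)$ and that its common neighbours are the neighbours of $S$. So they depend only on the skeleton. ∎

**Definition 5.3.** An *$R$-core* of $G$ is obtained as follows. Delete redundant vertices one at a time until none is left. Then, if $R$ is infinite and there are central vertices, delete all of them but one.

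A central vertex is not redundant and belongs to no coconnected set of size at least $2$. So deleting central vertices does not affect which vertices are redundant.

**Theorem 5.4.** *Let $R$ be an integral domain, and let $G$ and $H$ be finite graphs. The $R$-core of a graph is unique up to isomorphism, and the following are equivalent:*

1. *$L_R(G)$ and $L_R(H)$ are universally equivalent as Lie rings;*
2. *$L_R(G)$ and $L_R(H)$ are universally equivalent as Lie $R$-algebras;*
3. *the $R$-cores of $G$ and $H$ are isomorphic.*

*Proof.* Let $c(G)$ be the number of central vertices, and let $G^\circ$ be the graph obtained by deleting them. Then $L_R(G)=L_R(G^\circ)\oplus R^{c(G)}$, and $L_R(G^\circ)$ has zero centre.

If $R$ is infinite, then for any finite set of nonzero vectors in $R^c$ there is a linear form vanishing on none of them. So replacing $R^c$ by $R$, for $c\geq1$, preserves the universal theory. Together with Theorem 3.3, this shows that a graph and any of its $R$-cores define universally equivalent $R$-algebras. Thus (3) implies (2), and clearly (2) implies (1).

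It remains to show that two $R$-cores $G$ and $H$ satisfying (1) are isomorphic. This also proves uniqueness. There is an embedding of Lie rings
$$L_R(G)\to L_R(H)^*=L_R(H^\circ)^*\oplus(R^*)^{c(H)}.$$
Let $\iota$ be its first component. The kernel of $\iota$ is central, so $\iota$ is injective on $L_R(G^\circ)$. Fix $N$ as in Section 4. By Lemma 5.1, almost every coordinate of $\iota$ gives an $N$-injective homomorphism $\varphi_j:L(G^\circ)\to L(H^\circ)$. By symmetry, there is also one in the opposite direction. Theorem 4.5 and Lemma 5.2 now give $G^\circ\cong H^\circ$.

Let $z\in R^{c(G)}$. For almost all $j$, the $j$-th coordinate of $\iota(z)$ centralizes the image of $\varphi_j$. The full vertex sets are the greatest elements of $\mathcal T(G^\circ)$ and $\mathcal T(H^\circ)$. So by Lemma 4.3, $t(\varphi_j(L(G^\circ)))$ is the full vertex set of $H^\circ$. By Lemma 4.2(2), the image of $\varphi_j$ has zero centralizer. Thus $\iota(z)=0$.

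Consequently, the group $R^{c(G)}$ embeds in $(R^*)^{c(H)}$. If $R$ is finite, this gives $c(G)\le c(H)$. If $R$ is infinite, both numbers are at most $1$, and the same inequality follows. By symmetry $c(G)=c(H)$, and so $G\cong H$. ∎

In a graph without squares, a redundant vertex has at most one neighbour. So for the graphs considered in [11, 14], the only redundant vertices are end vertices and isolated vertices.

**Corollary 5.5.** *For each $R$, universal equivalence of the algebras $L_R(G)$ is decidable, and it is polynomial-time equivalent to graph isomorphism.*

*Proof.* A vertex $z$ is redundant exactly when some cocomponent $S$ of $\operatorname{cl}\{z\}\setminus\{z\}$ has $|S|\ge2$ and $S^\perp=z^\perp$. So cores can be computed in polynomial time.

Conversely, given a nonempty graph, add three central vertices and then subdivide every edge. The original graph can be recovered from the result. The result has girth at least $6$ and minimum degree at least $2$, so it is its own core. ∎

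## 6. Mutual embeddability

In this section, embeddings are embeddings of $R$-algebras.

**Lemma 6.1.** *Suppose that $z^\perp=T^\perp$, where $T\subseteq X\setminus\{z\}$ is coconnected and contains a vertex $v$ that is not rigid in $G'=G-z$. Then $L_R(G)$ embeds in $L_R(G')$.*

*Proof.* All maps below have integer coefficients, so we may work over $k$. Form $G''$ by adding to $G'$ a vertex $v'$ with the same neighbours as $v$. Apply Lemma 3.2 to $v'$ and the set $T\cup\{v'\}$. It gives an embedding of $U(G')$-modules $M_z\to M_{v'}$. By (2), $L(G)$ embeds in $L(G'')$.

Now work in $G'$. There is a vertex $y\ne v$ with $v^\perp\subseteq y^\perp$. Put $Q=L(G'-v)$ and $M=M_v$. By Lemma 3.2 for the set $\{v,y\}$, there is a nonempty word $w$ such that $v\mapsto v_1=w\cdot v$ defines an injective endomorphism of $M$. Consider the homomorphism
$$L(G'')=Q\ltimes\operatorname{Lie}(M\oplus M)\to Q\ltimes\operatorname{Lie}(M)=L(G')$$
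that fixes $Q$ and sends $v\mapsto v_1$ and $v'\mapsto[v,v_1]$.

Write $M=kv\oplus M^+$, where $M^+$ is the part of degree at least $2$. The first copy of $M$ maps injectively onto a subspace $M_1\subseteq M^+$. For $u\in U(Q)$ we have
$$u\cdot[v,v_1]\equiv[v,u\cdot v_1]\pmod{[M^+,M^+]}.$$
So the second copy maps injectively onto a subspace $M_2\subseteq[M,M]$ with $M_2\cap[M_1,M_1]=0$.

By the graded Shirshov–Witt theorem [16], a graded subalgebra of a free Lie algebra is freely generated by any graded complement to its commutant. Hence $M_1\oplus M_2$ freely generates a subalgebra of $\operatorname{Lie}(M)$, and our homomorphism is injective. ∎

Call $S\in\Sigma(G)$ *flexible* if it contains a non-rigid vertex of $G$.

**Theorem 6.2.** *The algebras $L_R(G)$ and $L_R(H)$ embed in each other if and only if some isomorphism $\Sigma(G)\to\Sigma(H)$ matches flexible sets with flexible sets.*

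*Proof.* Suppose that embeddings $\varphi$ and $\psi$ exist in both directions. Extend scalars to $k$ and apply Section 4.

For a non-singleton $S\in\Sigma(G)$, let $\varphi_S:L(S)\to L(f(S))$ be $\varphi$ followed by the projection from Lemma 4.2(1). Its kernel meets $[L(S),L(S)]$ trivially, so it is central in $L(S)$ and therefore zero. By Lemma 4.4, $\varphi_S$ sends rigid vertices to combinations of rigid vertices. Define the maps $\psi_T$ in the same way.

Suppose that $S$ is not flexible. Since the skeletons are finite, some alternating composition of these maps, starting with $\varphi_S$, returns to $L(S)$. It is injective and maps $kS$ into $kS$, so it is bijective. Hence each factor is bijective, including $\varphi_S$. So $L(f(S))$ is generated by rigid vertices, and $f(S)$ is not flexible. By symmetry and counting, the isomorphism of Theorem 4.5 has the required property.

For the converse, construct a graph $G_n$ from $\Sigma(G)$. Keep the singletons, replace each flexible set by $n$ pairwise non-adjacent copies, and delete the other vertices. By assumption, $G_n\cong H_n$. For $n\ge|X|$, the graph $G$ is an induced subgraph of $G_n$, with $v$ identified with a copy of $\operatorname{cl}\{v\}$.

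Add the remaining vertices of $G_n$ to $G$ one at a time. A new copy $z$ of a flexible set $T$ satisfies $z^\perp=T^\perp$ in the current graph. Also, an inclusion $v^\perp\subseteq y^\perp$ in $G$ persists in each intermediate graph. So Lemma 6.1 applies at each step, and $L_R(G_n)$ embeds in $L_R(G)$.

For large $n$, therefore, both $L_R(G)$ and $L_R(H)$ are mutually embeddable with $L_R(G_n)$. ∎

For example, adding an isolated vertex to a pentagon preserves the universal theory. It changes the class of mutual embeddability, because all vertices of a pentagon are rigid.

## 7. The one-sided problems

It is undecidable whether a two-counter machine, started with zero counters, halts [8]. We encode a run of such a machine as a solution of a linear system, and then express this system by a homomorphism of Lie algebras. The homomorphisms send vertices to sums over cliques, like the maps used for groups in [2, 5].

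Fix a two-counter machine. We simulate it with four stacks, numbered $0,1,2,3$. Stack $i$ holds a word in two letters $x_i,y_i$, with its top at the right end. The maximal runs of one letter are called *pebbles*. A step removes a top pebble $z^n$ from one stack and puts $z'^n$ on another stack $j$. Here $z'=y_j$ if stack $j$ ends in $x_j$, and $z'=x_j$ otherwise.

The counters are the numbers of pebbles on stacks $1$ and $2$. An increment of counter $i$ moves a pebble from stack $0$ to stack $i$, and a decrement moves one from $i$ to $3$. A test that finds a counter equal to zero moves a pebble from $0$ to $3$. The simulation gets stuck if it needs a pebble from stack $0$ and that stack is empty.

There is one halting state $q_f$, from which no step is made. We add an initial state $q_0$, which is never entered again. Its only step moves a pebble from $0$ to $3$, and is allowed only if stacks $1,2,3$ are empty and stack $0$ ends in $x_0$. By duplicating states, we may assume that every step changes the state.

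Let $Z$ be the graph on the eight letters in which letters with different indices are adjacent. The contents of the stacks form a word $u$ in $Z$. Its *top* $t=(t_0,\dots,t_3)$ lists the last letter of each stack, with a blank for an empty stack.

The steps are described by finitely many *rules* $\rho=(q,q',z,z',t)$, in which neither $z$ nor $z'$ occurs in $t$. For every word $u$ with top $t$ and every $n\ge1$, the rule $\rho$ gives a step
$$e=(\rho,u,n):\quad(q,uz^n)\longrightarrow(q',uz'^n).$$
Let $\mathcal S$ be the directed graph of configurations and steps.

**Lemma 7.1.** *The graph $\mathcal S$ is a forest. Each component contains at most one configuration with state $q_0$ and at most one with state $q_f$. Some component contains both if and only if the machine halts.*

*Proof.* At most one edge leaves each vertex. Every directed path is finite, because pebbles move only to stacks with larger numbers. So each component is a tree whose vertices all lead to a unique sink. Configurations with state $q_f$ are sinks.

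Suppose that two configurations with state $q_0$ lie in one component and are not isolated. Both allow the initial step, and they have the same number of pebbles. So they differ only in the exponents of their pebbles. The same sequence of rules therefore takes both to the sink. Each rule acts injectively, so the two configurations coincide.

Finally, the simulation reaches $q_f$ for some initial supply of pebbles exactly when the machine halts. ∎

Form $G_0$ from $Z$ by adding isolated vertices: one vertex $m$, and one vertex $h_\rho$ for each rule. Put $P=L(G_0)$. To a step $e=(\rho,u,n)$ assign the element
$$w_e=uh_\rho^n\cdot m\in P.$$
These elements are linearly independent by (2).

A *test* consists of a graph $\Delta$, a homomorphism $\varphi:P\to L(\Delta)$, and subalgebras $A,B\subseteq L(\Delta)$ generated by sets of vertices. We require that $\varphi$ send each vertex $v$ to the sum of the vertices of a clique $\sigma(v)$, possibly empty. An element $w$ *passes* the test if $\varphi(w)\in A+B$. A *deformation* of the test replaces $\varphi$ by any homomorphism $\varphi'$ with $\varphi'(v)\in k\sigma(v)$ for all $v$.

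We use the following finite list of tests. Unless stated otherwise, $\Delta=G_0$, each vertex is fixed, and $A=B=0$. "Omits" means "is generated by all vertices except".

- **T0.** $A=P$.
- **T1.** $m\mapsto0$.
- **T2.** $h_\rho\mapsto0$ for all $\rho$.
- **T3.** Add a vertex $m'$ adjacent only to $m$, and send $m\mapsto m+m'$. Here $A$ omits $m'$ and $B$ omits $m$.
- **T4($\rho$).** Add a vertex $h'$ adjacent only to $h_\rho$ and $m$, and send $h_\rho\mapsto h_\rho+h'$. Here $A$ omits $h'$.
- **T5($\rho,i$).** Send $h_{\rho'}\mapsto0$ for $\rho'\ne\rho$. Let $t$ be the top in $\rho$. If $t_i$ is blank, $A$ omits $x_i$ and $y_i$. Otherwise, join $t_i$ to $h_\rho$ and to $m$.
- **T6($q$)**, for $q\ne q_0,q_f$. Send $h_\rho$ to the letter $z$ of $\rho$ if $\rho$ leaves $q$, to its letter $z'$ if $\rho$ enters $q$, and to $0$ otherwise.

These maps are homomorphisms because $m$ and the $h_\rho$ are isolated in $G_0$.

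**Lemma 7.2.** *If the machine does not halt, only $0$ passes all the tests. If it halts, there is a finite-dimensional subspace $W\subseteq P$ such that, however the tests are deformed, some nonzero element of $W$ passes all of them.*

*Proof.* Suppose that $w\ne0$ passes all the tests. We show that the machine halts. The tests respect the degree in $m$, with $m'$ counted as $m$. So we may assume that $w$ has a single degree $s$ in $m$. By T1, $s\ge1$.

*Reduction to $s=1$.* Expand $w$ in the words of $U(G_0)$. Suppose one of these words has two or more runs of $m$. Replace $m$ by $m'$ in every run but the first. The resulting word has coefficient $1$ in the T3-image of the original word. It occurs in the image of no other word, since the substitution $m'\mapsto m$ recovers the original. It contains both $m$ and $m'$, which contradicts T3.

So $w$ is a combination of words $u_1m^su_2$, and T3 forces $(m+m')^s=m^s+m'^s$. Hence either $s=1$, or $s$ is a power of $p=\operatorname{char}k>0$.

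In the latter case, $m^s$ is primitive. So $m\mapsto m^s$ defines an injective Hopf algebra endomorphism $\theta$ of $U(G_0)$. We have $w=\theta(w_1)$, where $w_1$ is primitive of degree $1$ in $m$. By PBW, the primitive elements are spanned by $P$ and by powers $g^{p^j}$, with $j\ge1$, of homogeneous elements of $P$. Thus $w_1\in P$.

In every test but T3, we have $B=0$ and the homomorphism commutes with the substitution $m\mapsto m^s$. This substitution is injective on words and preserves their sets of letters. So $w_1$ passes all these tests. We do not use T3 again, and so may assume that
$$w=\sum_u c_u\,u\cdot m,$$
where $u$ runs over the words of $G_0-m$.

*Identification of the words.* Let $c_u\ne0$, and suppose that $h_\rho$ occurs in $u$ outside a final run. Replace all such occurrences by $h'$, obtaining a word $\tilde u$ that does not end in $h'$. Then $\tilde u\cdot m$ is a basis element of $M_m$ for the graph of T4($\rho$). As above, it occurs in the image of $w$ with coefficient $c_u$. This contradicts T4($\rho$).

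Together with T2, this gives $u=u'h_\rho^n$, where $n\ge1$ and $u'$ is a word in $Z$.

Now consider T5($\rho,i$), which kills the terms belonging to other rules. If $t_i$ is blank, the test says that stack $i$ of $u'$ is empty. Otherwise, the image of $u'h_\rho^n\cdot m$ is zero when $u'$ ends in $t_i$, and the remaining terms go to distinct basis elements. So $u'$ has top $t$. Thus $w=\sum c_ew_e$, a sum over steps.

*The linear system.* The map of T6($q$) sends $w_e$ to $u\cdot m$ if $(q,u)$ is an end of $e$. It sends $w_e$ to $0$ if neither end has state $q$. So at every configuration whose state is not $q_0$ or $q_f$, the coefficients of the incident edges sum to zero.

The edges with $c_e\ne0$ form a finite nonempty forest. A component of this forest has at least two leaves, and each leaf has state $q_0$ or $q_f$. By Lemma 7.1, the machine halts.

For the second assertion, take a path $e_1,\dots,e_r$ in $\mathcal S$ from state $q_0$ to state $q_f$. Let $W$ be the span of $w_{e_1},\dots,w_{e_r}$.

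Each $w_e$ passes every deformation of T0–T5. For T3, this holds because $w_e$ is linear in $m$. For T4, it holds because $h'$ commutes with $h_\rho$ and $m$. The other cases are immediate from the description above.

A deformation of T6($q$) sends $w_e$ to a multiple of its undeformed image. So these tests impose at most one linear condition on $W$ for each of the $r-1$ interior vertices of the path. Since $\dim W=r$, there is a nonzero solution. ∎

We now combine the tests. Let $\Delta_0$ be the join of disjoint copies of all their graphs, so that $Q=L(\Delta_0)$ is the direct sum of their algebras. From now on, $\varphi:P\to Q$, $A$ and $B$ denote the direct sums of the corresponding objects over all tests. The set $\sigma(v)$ denotes the union of the corresponding cliques, and is again a clique.

Form $G_1$ from $G_0$ by adding two vertices $a,b$ and the single edge $ab$. Form $H_1$ from $\Delta_0$ by adding the same two vertices and edge, and joining $a$ to the generators of $A$ and $b$ to those of $B$. Put $\sigma(a)=\{a\}$ and $\sigma(b)=\{b\}$. Extend $\varphi$ to $\Phi:L(G_1)\to L(H_1)$ by fixing $a$ and $b$.

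**Lemma 7.3.** *If the machine does not halt, then $\Phi$ is injective. If it halts, there is $N$ such that no homomorphism $\Phi':L(G_1)\to L(H_1)$ with $\Phi'(v)\in k\sigma(v)$ for all $v$ is $N$-injective.*

*Proof.* In the first case, Lemma 7.2 lets us identify $P$ with a subalgebra of $Q$ such that $P\cap(A+B)=0$. By Lemma 2.3,
$$P_1=L(G_1-a)=P\ltimes\operatorname{Lie}(U(P)\cdot b)$$
embeds in $L(H_1-a)=Q\ltimes\operatorname{Lie}(U(Q)\cdot b)$. The neighbours of $a$ in $H_1$ generate the subalgebra $A_1=A\ltimes\operatorname{Lie}(U(A)\cdot b)$.

Choose an ordered basis of $Q$ by listing bases of the following subspaces in turn: a complement to $P\oplus(A+B)$, the subalgebra $P$, a complement to $A\cap B$ in $A$, and $B$. By PBW, the ordered monomials in the first three groups give a basis of $U(Q)\cdot b$. Those in the second group span $U(P)\cdot b$, and those in the third span $U(A)\cdot b$. These two spaces therefore meet in $kb$. Hence $P_1\cap A_1=kb$. A second application of Lemma 2.3 shows that $\Phi$ is injective.

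In the second case, the components of $\Phi'|_P$ are deformations of the tests. By Lemma 7.2, there is a nonzero $w\in W$ with $\Phi'(w)=\alpha+\beta$, where $\alpha\in A$ and $\beta\in B$. Then $\Phi'([a,[b,w]])$ is a multiple of
$$[a,[b,\alpha]]=[b,[a,\alpha]]=0.$$
But $[a,[b,w]]=abw-awb-bwa+wab$ is nonzero in $U(G_1)$. Its degree is bounded independently of $\Phi'$. ∎

It remains to force every embedding to have the form considered in Lemma 7.3. List the vertices of $G_1$ as $v_1,v_2,\dots$, with each vertex appearing twice. Let $d$ be the number of vertices of $H_1$, and take disjoint new cliques $K_j$ with $|K_j|=j(d+1)$.

Form $G$ from $G_1$ by adding each $K_j$ and joining it to $v_j$. Form $H$ from $H_1$ by adding each $K_j$ and joining it to $\sigma(v_j)$. These graphs are computable from the machine and do not depend on $R$.

**Theorem 7.4.** *Let $R$ be an integral domain. If the machine does not halt, then $L_R(G)$ embeds in $L_R(H)$ as an $R$-algebra. If it halts, some universal sentence in the language of Lie rings is true in $L_R(H)$ and false in $L_R(G)$.*

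*Consequently, embeddability and inclusion of universal theories are undecidable for finitely generated partially commutative Lie algebras over $R$, in either language.*

*Proof.* Suppose that the machine does not halt. Add the vertices of the cliques $K_j$ one at a time, extending $\Phi$ by fixing them. Consider a new vertex of $K_j$, and let $K'$ be the part of $K_j$ already added. In the target, the neighbours of the new vertex generate $k(\sigma(v_j)\cup K')$.

The current map is injective and preserves total degree, so the preimage of this subalgebra consists of linear elements. Because of T0, each vertex $v$ of $G_1$ has a copy that lies in $\sigma(v)$ and in no other $\sigma(v')$. So the preimage is $k(\{v_j\}\cup K')$. By Lemma 2.3, the extension is injective. The final map has integer coefficients, so it restricts to an embedding $L_R(G)\to L_R(H)$.

Now suppose that the machine halts and that no such sentence exists. Then $L_R(G)$ embeds as a ring in an ultrapower of $L_R(H)$. The graph $G$ has no central vertices. Take $N\ge2$ as in Lemma 7.3. By Lemma 5.1, there is an $N$-injective homomorphism $\psi:L(G)\to L(H)$.

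The subspace $W_j=\psi(k(K_j\cup\{v_j\}))$ is abelian, of dimension $j(d+1)+1\ge d+2$. Take the blocks of its elements, one from each proportionality class. Their span contains $W_j$, so there are at least $d+2$ of them. By (1), any two of their supports are related by $\leftrightarrow$, and in particular are disjoint. So two of these supports avoid $H_1$.

Choose a vertex from each of these two supports. The two vertices are adjacent, so they lie in the same clique $K_i$. Every support consists of neighbours of at least one of them. Hence
$$W_j\subseteq k(K_i\cup\sigma(v_i)).$$
The space on the right has dimension at most $i(d+1)+d$, so $i\ge j$. It is also abelian. Since $\psi$ is $2$-injective and different cliques $K_j$ do not commute, different indices $j$ give different indices $i$. Therefore $i=j$ for all $j$.

Each vertex $v$ of $G_1$ equals $v_j=v_{j'}$ for two indices $j\ne j'$. It follows that
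$$\psi(v)\in k(K_j\cup\sigma(v))\cap k(K_{j'}\cup\sigma(v))=k\sigma(v).$$
The restriction of $\psi$ to $L(G_1)$ now contradicts Lemma 7.3. ∎

## References

1. M. Casals-Ruiz, Embeddability and universal theory of partially commutative groups, *Int. Math. Res. Not.* (2015).
2. M. Casals-Ruiz, A. Duncan, I. Kazachkov, Embeddings between partially commutative groups: two counterexamples, *J. Algebra* 390 (2013).
3. G. Duchamp, D. Krob, The free partially commutative Lie algebra: bases and ranks, *Adv. Math.* 95 (1992).
4. A. Duncan, I. Kazachkov, V. Remeslennikov, Parabolic and quasiparabolic subgroups of free partially commutative groups, *J. Algebra* 318 (2007).
5. S. Kim, T. Koberda, Embedability between right-angled Artin groups, *Geom. Topol.* 17 (2013).
6. M. Kunc, Undecidability of the trace coding problem and some decidable cases, *Theoret. Comput. Sci.* 310 (2004).
7. M. Mainkar, Graphs and two-step nilpotent Lie algebras, *Groups Geom. Dyn.* 9 (2015).
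8. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
9. E. N. Poroshenko, Bases for partially commutative Lie algebras, *Algebra and Logic* 50 (2011), 405–417.
10. E. N. Poroshenko, Centralizers in partially commutative Lie algebras, *Algebra and Logic* 51 (2012), 351–371.
11. E. N. Poroshenko, Universal equivalence of partially commutative Lie algebras, *Algebra and Logic* 56 (2017), 133–148.
12. E. N. Poroshenko, Universal equivalence of some countably generated partially commutative structures, *Sibirsk. Mat. Zh.* 58 (2017), 386–398.
13. E. N. Poroshenko, Elementary equivalence of partially commutative Lie rings and algebras, *Algebra and Logic* 56 (2017), 348–352.
14. E. N. Poroshenko, On universal equivalence of partially commutative Lie algebras defined by graphs without triangles and squares and with no isolated vertices, *Sib. Èlektron. Mat. Izv.* 17 (2020), 933–953.
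15. E. N. Poroshenko, E. I. Timoshenko, Partially commutative groups and Lie algebras, *Sib. Èlektron. Mat. Izv.* 18 (2021), 668–693.
16. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
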